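# A short proof of optimal square detection over general alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellert, Gawrychowski and Gourdel showed that testing square-freeness of a length-$n$ string with $\sigma$ distinct letters takes $\Theta(n\log\sigma)$ equality tests. They also showed that all runs can be computed in $O(n\log\sigma)$ time without knowing $\sigma$. We give a short proof of these results. Our algorithm sorts small samples of substrings, discards the results, and remembers only which tests were answered "yes". The connected components of these tests define a string over an integer alphabet that has exactly the same squares as the input. We also simplify the lower bound and extend it to randomized algorithms.

## 1. Introduction

The input is a string $T[0..n)$ with $\sigma$ distinct letters. It can be accessed only through unit-cost *tests* "is $T[i]=T[j]$?". All other computation takes place on a word RAM with words of $\Omega(\log n)$ bits. We write $\log\sigma$ for $\log_2\max(\sigma,2)$.

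A *square* of $T$ is a pair $(x,p)$ with $p\ge1$ and $T[x..x+p)=T[x+p..x+2p)$, so squares always come with their positions. A *run* is a fragment that has smallest period $p$, has length at least $2p$, and cannot be extended in either direction with period $p$. A string is square-free if and only if it has no run.

### Previous results

Main and Lorentz [9] tested square-freeness in $O(n\log n)$ time and proved this optimal for unrestricted alphabets. They asked whether a smaller alphabet helps. If letters can be compared by order, Crochemore [3] achieves $O(n\log\sigma)$ time, and Ellert and Fischer [5] compute all runs in $O(n)$ time.

For equality tests, the question was settled by Ellert, Gawrychowski and Gourdel [6] (see also [4]). They proved the following theorem, with $3.6$ in place of $2.7$.

**Theorem 1.**

**(a)** A deterministic algorithm that is not given $\sigma$ computes all runs of $T$, and so decides square-freeness, in $O(n\log\sigma)$ time and tests.

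**(b)** Let $\sigma\le n$. Every deterministic algorithm that decides square-freeness of length-$n$ strings with at most $\sigma$ distinct letters makes at least $n\ln\sigma-2.7n$ tests on one of them.

The proof in [6] is the only earlier one that I know. For part (a), it builds approximate Lempel–Ziv factorizations from sparse suffix trees with dynamic heavy-path decompositions. It amortizes the work over $O(\log\log n)$ phases by deactivating parts of the text. A second construction, with several more suffix trees and a prefix-free parsing, removes an $n\log^*n$ term. Both constructions are then adapted to runs.

### What is new

We use none of this machinery. Part (a) follows from a new reduction.

**Theorem 2.** Without knowing $\sigma$, one can deterministically compute in $O(n\log\sigma)$ time a string $S\in\{1,\dots,n\}^n$ that has exactly the same squares as $T$.

Renaming the letters of $T$ one-to-one by integers can require $\Omega(n\sigma)$ tests [6]. We avoid this cost by letting one letter of $T$ split into many letters of $S$. The reduction never looks for a square and has no special cases for periodic text.

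The second new ingredient is a rule for union–find: once a class is large enough to pay for it, identify its string by brute force. With this rule the $n\log^*n$ term never arises.

For part (b), a single weighted count replaces the block decomposition, log-sum inequality and optimization of [6]. The same count gives a lower bound for randomized algorithms (Theorem 5), which [6] left open.

### What is borrowed

Sampling a string by a difference cover is a standard idea [2], also used in [6]. Nested covers and the recursive procedure in Lemma 3 come from Gawrychowski, Kociumaka, Rytter and Waleń [7], who also sort sampled blocks over ordered alphabets. The adversary in Section 4 is adapted from [6], and the harmonic sum there goes back to [9]. We prove everything we need about these tools.

Apart from merge sort and graph search, we use three classical facts without proof. All three are also used in [6].

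- **F1** [9]. The *prefix table* of a string $X$ lists, for each suffix of $X$, the length of its longest common prefix with $X$. It can be computed in $O(|X|)$ time using only equality tests (the Z-algorithm).
- **F2** [1, Section 4], following [8]. All runs of a length-$n$ string given as an array of integers from $\{1,\dots,n\}$ can be computed in $O(n)$ time.
- **F3** [10]. There is an infinite square-free word $t_0t_1t_2\dots$ over three letters.

**Theorem 2 implies Theorem 1(a).** A fragment of length at least $2p$ has period $p$ if and only if each of its subfragments of length $2p$ is a square. So the squares of a string determine its runs, and $S$ and $T$ have the same runs. Apply F2 to $S$. ∎

This is the only use of F2.

## 2. Blocks and how to compare them

Fix an integer $s\ge2$, our guess for the alphabet size. Pad $T$ to length $9n$ with a new letter `#`. Tests that involve the padding are answered without consulting the input.

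### Blocks

A *level* is an integer $k\ge0$ with $3^k\le n$. Let $C_k$ be the set of nonnegative integers whose last $k$ ternary digits are all 0 or 1. A *$k$-block* is a fragment $T[i..i+3^k)$ of the padded string with $i\in C_k$. Blocks at different positions count as different blocks. We need three properties.

- **(C1)** Any $3^k$ consecutive positions contain exactly $2^k$ elements of $C_k$. So there are $O(n(2/3)^k)$ $k$-blocks, and $O(n)$ blocks over all levels.
- **(C2)** For $k\ge1$, the three thirds $u_0,u_1,u_2$ of a $k$-block $u$ are $(k-1)$-blocks.
- **(C3)** For every $p\ge1$, any $3^k$ consecutive positions contain an $i$ with $i,\,i+p\in C_k$.

The first two are immediate. For (C3), write $p\equiv\sum_{j<k}e_j3^j \pmod{3^k}$ with digits $e_j\in\{-1,0,1\}$. Choose $i\equiv\sum_{j:\,e_j=-1}3^j$. Then $i+p\equiv\sum_{j:\,e_j=1}3^j$.

We store the blocks of each level in an array, from left to right, with pointers to their thirds. The array for level $k$ is built by one pass over the array for level $k-1$, in which the thirds of a $k$-block lie $2^{k-1}$ entries apart. This takes $O(n)$ time in total.

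### Names

We keep an ordinary uncompacted trie, initially empty, whose nodes are numbered as they are created. To compute the *name* of a fragment, insert it into the trie and return the number of the node reached. Each edge label is stored as a position of $T$, and we find the next edge by testing all outgoing edges.

If a node is about to get more than $s$ children, we *abort* the computation for this guess. This cannot happen if $s>\sigma$. All time bounds below also hold for computations that end in an abort.

Naming a fragment of length $m$ takes $O(sm)$ time. Two fragments get the same name if and only if they spell the same string.

We order the letters by their names as one-letter fragments. Letters that never get a name come last, in any order. Names never change, so this is one fixed linear order for the whole computation, and two letters can be compared in $O(s)$ time.

### Longest common prefixes

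For two blocks $u,v$ of the same level, let $\mathrm{lcp}(u,v)$ be the length of their longest common prefix.

**Lemma 3.** Any sequence of lcp queries can be answered online in $O(k+1)$ time per query at level $k$, plus $O(n\log s)$ time in total.

*Proof.* Partition the blocks of each level into *classes* of blocks known to spell the same string. Initially all classes are singletons. Each block points to its class, and each class stores its size and a list of its members.

```
lcp(u, v):                              // u and v are k-blocks
    if u and v are in the same class: return 3^k
    if k = 0:
        test the two letters; if they differ: return 0
    else for c = 0, 1, 2:
        r := lcp(u_c, v_c)
        if r < 3^(k-1): return c * 3^(k-1) + r
    merge the classes of u and v
    return 3^k
```

By induction, every returned value is correct, however many letters the input has.

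*Number of calls.* A call either returns in its first line, or merges two classes, or *fails*, meaning that it returns less than $3^k$. By (C1), there are $O(n)$ merging calls in total. A failing call makes its parent fail at once, so a query at level $k$ has at most $k+1$ failing calls. Every other call is a query itself, or one of at most three children of a merging or failing call. So the time outside the merges is $O(k+1)$ per query plus $O(n)$.

*Merging.* Call a class of $k$-blocks *large* if it has at least $s3^k$ members. We maintain the invariant that every large class is registered at the trie node of its string, with at most one class per node. A merge has two steps.

1. Move the members of the smaller class into the larger one, breaking ties arbitrarily.
2. If the resulting class has just become large, compute the name of its string. If a class is already registered at that node, move all members into that class. Otherwise register the new class there.

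The two classes in step 1 spell the same string, so by the invariant the smaller one is not large. The class of each moved block at least doubles in size. Hence step 1 moves any given $k$-block at most $\lceil\log_2(s3^k)\rceil=O(k+\log s)$ times.

In step 2, naming takes $O(s3^k)$ time, so the whole step costs $O(1)$ per member of the class. Each block pays this once, when it first enters a large class.

By (C1), all merges together cost
$$\sum_{k\ge0}O\big(n(2/3)^k(k+\log s)\big)=O(n\log s).\qquad∎$$

## 3. The reduction

The following procedure has no output. We run it only for the tests that it makes.

> **Scan$(T,s)$.** For every level $k$, with $L=3^k$, and every multiple $a$ of $L$ with $0\le a<n$:
>
> - If $2^k<s^2$ (a *low* level), compute the prefix table of $T[a..a+7L)$.
> - Otherwise (a *high* level), merge-sort lexicographically the $k$-blocks that start in $[a,a+7L)$. Then call lcp on every two neighbours in the sorted list.

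To compare two blocks during the sort, call lcp. If they differ, compare the names of their first differing letters.

**Lemma 4.** Scan$(T,s)$ takes $O(n\log s)$ time.

*Proof.* There are $O(\log s)$ low levels, and each takes $O(n)$ time by F1.

A high level sorts $O(n/3^k)$ lists of $7\cdot2^k$ blocks. Each list needs $O(k2^k)$ comparisons, counting the final lcp calls. Set aside the shared $O(n\log s)$ term of Lemma 3. Then a comparison costs $O(k+s)$, which is $O(2^{k/2})$ at a high level. So the high levels together cost
$$\sum_k O\Big(\frac n{3^k}\cdot k2^k\cdot 2^{k/2}\Big)=O\Big(n\sum_k k\,(8/9)^{k/2}\Big)=O(n).\qquad∎$$

### Proof of Theorem 2

**Algorithm.** For $s=2,4,16,256,\dots$, squaring each time, run Scan on $T$ and on the reversal of $T$. Each scan uses its own padding and fresh data structures. Stop after the first round in which neither scan aborts.

Form a graph on the $n$ positions of $T$. It has an edge $\{i,j\}$ for every test of $T[i]$ against $T[j]$ that was answered "yes" in the last round. Number its connected components, and let $S[i]$ be the number of the component containing $i$.

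**Time.** A round can abort only if $s\le\sigma$, so the last round has $s\le\max(2,\sigma^2)$. The value $\log s$ doubles in each round, so by Lemma 4 all rounds together take $O(n\log\sigma)$ time. This also bounds the size of the graph and the time to find its components.

**Every square of $S$ is a square of $T$.** This holds because $S[i]=S[j]$ implies $T[i]=T[j]$.

**The last round cannot distinguish $S$ from $T$.** A test answered "no" on $T$ is answered "no" on $S$, by the implication just stated. A test answered "yes" on $T$ is an edge of the graph, so it is answered "yes" on $S$. The last round would therefore execute identically on input $S$. Hence:

> $(*)$ Every prefix table and every lcp value computed in the last round is also correct for $S$.

**Every square of $T$ is a square of $S$.** Let $(x,p)$ be a square of $T$ and let $x\le y<x+p$. We must show that $S[y]=S[y+p]$.

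Reversing the string changes the offset $y-x$ of this pair within the square to $p-1-(y-x)$. We scanned in both directions, so by symmetry we may assume $y-x+1>p/2$.

Let $L=3^k$ be the largest power of 3 that is at most $y-x+1$. Then $p<6L$, and the $L$ positions of $J=(y-L,y]$ lie in the first half of the square. So for every $i\in J$,
$$T[i..y]=T[i+p..y+p],\tag{1}$$
and these fragments have length $m=y-i+1\le L$. It suffices to show that (1) also holds in $S$ for one $i\in J$.

*Suppose $k$ is low.* Let $i$ be the multiple of $L$ in $J$. Since $y+p<i+7L$, both fragments in (1) lie in $T[i..i+7L)$. Scan computed the prefix table of this string, and its entry at offset $p$ is at least $m$. By $(*)$, equation (1) holds in $S$.

*Suppose $k$ is high.* By (C3), choose $i\in J$ with $i,\,i+p\in C_k$. Both positions lie in $[a,a+7L)$ for $a=L\lfloor i/L\rfloor$, so their $k$-blocks occur in the same sorted list. By (1), these two blocks share their first $m$ letters in $T$. All blocks between them in the sorted list share these letters too. So each lcp call on neighbours in this part of the list returned at least $m$. By $(*)$ and transitivity, the two blocks also share their first $m$ letters in $S$. That is, (1) holds in $S$. ∎

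This completes the proof of Theorem 1(a).

## 4. The lower bound

For $\sigma<12$ the claimed bound is negative, so let $12\le\sigma\le n$. We may assume that every test involves two distinct positions. Put $q=\lfloor\sigma/3\rfloor$ and $M=\lfloor q/4\rfloor=\lfloor\sigma/12\rfloor$.

In an alphabet of $\sigma$ letters, choose three disjoint *palettes* of $q$ letters each. Assign to position $i$ the palette indexed by the letter $t_i$ of F3. Call a string *proper* if every position holds a letter of its own palette. A square in a proper string would give a square in $t$, so proper strings are square-free.

A *candidate* is an interval $[x,x+2p)\subseteq[0,n)$ with $1\le p\le M$. Its *weight* is $1/p$, and its *twin pairs* are the pairs $\{y,y+p\}$ with $x\le y<x+p$. We use three counts.

- **(W1)** The candidates with a given twin pair have total weight at most 1. Indeed, the pair determines $p$ and is a twin pair of at most $p$ candidates.
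- **(W2)** The candidates containing a given position have total weight at most $\sum_{p\le M}2p/p=2M\le q/2$.
- **(W3)** The total weight of all candidates is
$$W=\sum_{p=1}^{M}\frac{n-2p+1}{p}\ \ge\ n\ln(M+1)-2M\ \ge\ n\ln\frac{\sigma}{12}-\frac n6\ >\ n\ln\sigma-2.7n .$$

### Proof of Theorem 1(b)

An adversary answers the tests. Call two positions *partners* once they have been tested against each other. Initially every position is *free*. Just before a position takes part in its $q$-th test, the adversary *fixes* it: it gives the position a letter of its palette that none of its at most $q-1$ partners holds. A test is answered "yes" if and only if both positions are fixed and hold the same letter.

At any moment, the free positions can be fixed one by one by the same rule. This gives a proper string consistent with all answers so far. So it suffices to show that the algorithm cannot halt after fewer than $W$ tests. If it halts, it must answer "square-free".

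We claim that at that point every candidate contains a fixed position or has a tested twin pair. Suppose some candidate has neither. Go through its twin pairs, and give both positions of each pair a common letter, from any palette, that none of their at most $2(q-1)<3q$ partners holds. Then fix the remaining positions by the usual rule. The resulting string is consistent with all answers, has at most $\sigma$ letters, and contains a square. This contradicts the algorithm's answer and proves the claim.

Let $F$ be the number of positions that are fixed when the algorithm halts. Let $Q_1$ count the tests that involve at least one of them, and let $Q_2$ count the other tests. Each fixed position took part in at least $q$ tests, so $qF\le2Q_1$.

By (W2), the candidates containing a fixed position weigh at most $Fq/2\le Q_1$. By the claim and (W1), the other candidates weigh at most $Q_2$. Hence $Q_1+Q_2\ge W$, and (W3) finishes the proof. ∎

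## 5. A by-product: randomized algorithms

This section is not needed for Theorem 1.

**Theorem 5.** Let $\sigma\le n$. Suppose a randomized algorithm decides square-freeness correctly with probability at least $2/3$ on every length-$n$ string with at most $\sigma$ distinct letters. Then on one of these strings it makes at least $(n\ln\sigma-2.7n)/78$ tests in expectation.

*Proof.* Keep the notation of Section 4. Let $T$ be a uniformly random proper string, and let $Q$ be the number of tests made on $T$. A test *touches* a candidate $I$ if it involves a position of $I$. Say that $I$ is *hit* if the execution on $T$ tests a twin pair of $I$, or makes more than $q/12$ tests that touch $I$.

By (W2), each test touches candidates of total weight at most $q$. Together with (W1), this shows that the hit candidates weigh at most $Q+qQ/(q/12)=13Q$. It remains to show that each candidate $I$ is hit with probability at least $1/6$, because then $13\,\mathbb E[Q]\ge W/6$.

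Let $T'$ be $T$ with the first half of $I$ copied over the second half, so that $T'$ contains a square. Condition on the algorithm's coins and on the letters outside $I$. Consider the imaginary execution in which tests touching $I$ are answered "no" and all other tests are answered truthfully. Stop it just before any test that would hit $I$.

This execution does not depend on the letters in $I$. It has at most $q/12$ tests touching $I$, and none of them is a twin pair of $I$. On $T$, and likewise on $T'$, each such test compares a uniformly random letter of a palette with an independent letter. So its true answer is "yes" with probability at most $1/q$.

By a union bound, with probability at least $5/6$ the executions on $T$ and on $T'$ both follow the imaginary one. In that event, either $I$ is hit, or the two executions are identical and the algorithm fails on one of the two strings. Removing the conditioning gives
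$$\Pr[I\text{ is hit}]\ \ge\ \tfrac56-\tfrac13-\tfrac13=\tfrac16.\qquad∎$$
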